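\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\T}{\mathcal{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ob}{\overline{\Omega}}

\begin{document}
\title[The Neumann problem of Hessian quotient equations]
{A short proof for the Neumann problem of Hessian quotient equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the existence theorems of Chen and Zhang for the Neumann problem of Hessian quotient equations. One test function bounds the Hessian linearly in terms of the gradient, with no boundary barrier. The gradient bound follows from this linear dependence, and the continuity method then gives $k$-admissible solutions.
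\end{abstract}

\maketitle

\section{Introduction}

This paper concerns Neumann boundary conditions for the Hessian quotient equation
\begin{equation}\label{eq}
\frac{\sigma_k(D^2u)}{\sigma_l(D^2u)}=f(x)\quad\text{in }\Omega .
\end{equation}
Here $\Omega\subset\R^n$ is a bounded domain, $n\ge2$, $0\le l<k\le n$, and $\sigma_m(D^2u)$ is the $m$-th elementary symmetric function of the eigenvalues of $D^2u$, with $\sigma_0=1$. A function $u$ is called $k$-admissible if at each point these eigenvalues lie in the G\aa rding cone
\[
\Gamma_k=\{\lambda:\ \sigma_1(\lambda)>0,\dots,\sigma_k(\lambda)>0\}.
\]
The case $l=0$ is the $k$-Hessian equation, which includes the Poisson and Monge--Amp\`ere equations.

The Dirichlet problem was solved by Caffarelli--Nirenberg--Spruck \cite{CNS} for $l=0$ and by Trudinger \cite{T95} for quotients.

For the Neumann problem, Lions--Trudinger--Urbas \cite{LTU} treated the Monge--Amp\`ere equation. The $k$-Hessian equation was solved in balls by Trudinger \cite{T87}, and in strictly convex domains by Ma--Qiu \cite{MQ} and Qiu--Xia \cite{QX}. Recently Lyu \cite{Lyu} extended the latter results to rough data. More general operators were studied under other hypotheses by Jiang--Trudinger \cite{JT} and Guan--Xiang \cite{GX}. Chen and Zhang \cite{CZ} proved two existence theorems for \eqref{eq}, and our purpose is to prove both more simply. The main one is the following.

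\begin{theorem}\label{thA}
Let $0\le l<k\le n$, and let $\Omega$ be a bounded, strictly $(k-1)$-convex $C^4$ domain with outer unit normal $\nu$. Assume that $\Omega$ is convex, or merely that its principal curvatures exceed $-\frac12$. Let $f\in C^2(\Ob)$ be positive and let $\varphi\in C^3(\partial\Omega)$. Then \eqref{eq} has exactly one $k$-admissible solution $u\in C^2(\Ob)$ with
\[
u_\nu=-u+\varphi(x)\quad\text{on }\partial\Omega,
\]
and $u\in C^{3,\alpha}(\Ob)$ for every $\alpha\in(0,1)$.
\end{theorem}

\begin{remark}
The principal curvatures $\kappa=(\kappa_1,\dots,\kappa_{n-1})$ of $\partial\Omega$ are taken positive for a ball. Strict $(k-1)$-convexity means $\kappa\in\Gamma_{k-1}$ everywhere (no condition if $k=1$), and strict convexity means that all $\kappa_i>0$. The theorem in \cite{CZ} is for convex domains; the weaker assumption $\kappa_i>-\frac12$ costs nothing here. It cannot be dropped altogether, by \cite[Example 5.1]{Lyu}.
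\end{remark}

The same estimates solve the classical Neumann problem.

\begin{theorem}\label{thB}
Let $\Omega$ be a bounded, strictly convex $C^4$ domain, and let $k,l,f,\varphi$ be as in Theorem \ref{thA}. There is exactly one constant $c$ for which \eqref{eq} has a $k$-admissible solution $u\in C^2(\Ob)$ with
\[
u_\nu=c+\varphi(x)\quad\text{on }\partial\Omega .
\]
This solution is unique up to an additive constant, and $u\in C^{3,\alpha}(\Ob)$ for every $\alpha\in(0,1)$.
\end{theorem}

To prove the two theorems together, put $F=(\sigma_k/\sigma_l)^{1/(k-l)}$ and $\psi=f^{1/(k-l)}$. For a constant $0<\gamma\le1$ we study
\begin{equation}\label{P}
F(D^2u)=\psi\quad\text{in }\Omega,\qquad u_\nu+\gamma u=\varphi\quad\text{on }\partial\Omega,
\end{equation}
assuming that, for some constant $\theta>0$,
\begin{equation}\label{H}
\kappa\in\Gamma_{k-1}\quad\text{and}\quad\gamma+2\min_i\kappa_i\ge\theta\quad\text{on }\partial\Omega .
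\end{equation}

\begin{remark}
The proof in \cite{CZ} uses an interior gradient estimate, a gradient estimate near the boundary, a reduction of the Hessian bound to a bound for $u_{\nu\nu}$, and two barrier arguments for $u_{\nu\nu}$. The shortest form of this scheme known to us is \cite[Lemmas 2.1 and 2.2]{Lyu}, for $l=0$ and strictly convex domains. It consists of a two-point gradient estimate, the reduction, and one barrier. We need only the test function of the reduction step, for two reasons.

(i) The function $v=u_\nu+\gamma u-\varphi$ vanishes on $\partial\Omega$, so adding $\pm Nv$ to the test function does not change its boundary values. If both sums are subsolutions, the normal derivative of the test function at its maximum is at least $N|v_\nu|$. For a tangential maximizing direction, this absorbs the terms containing $u_{\nu\nu}$. For the normal direction, it bounds $u_{\nu\nu\nu}$ from below, and the differentiated equation at that one point bounds $u_{\nu\nu}$. No barrier is needed.

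(ii) The resulting bound does not involve $\inf\psi$. By homogeneity it is therefore linear in $\sup|Du|$, and the gradient bound follows by interpolation.
\end{remark}

\begin{remark}
Several ingredients come from earlier work. The $C^0$ estimate, the test function without $\pm Nv$, and the tangential computation that produces $\gamma+2\kappa_i$ go back to \cite{LTU,MQ}. The limit $\gamma\to0$ is taken as in \cite{LTU,QX}. For $l=0$, inequality \eqref{key} below is \cite[(2.6)]{Lyu}, where it controls the same error term within a barrier argument. We prove it for quotients in a different way, using the device of adjoining an eigenvalue, which appears in \cite{DZ} and work cited there. Differentiating the equation at a boundary point to control $u_{\nu\nu\nu}$ is familiar for umbilic boundaries \cite{Ch,JLL}. Deducing a gradient bound from a Hessian bound is familiar for complex Hessian equations \cite{DK}, where the dependence is quadratic and a Liouville theorem is required.
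\end{remark}

Section 2 contains the algebra. Sections 3, 4 and 5 estimate $u$, $D^2u$ and $Du$, in that order. Theorems \ref{thA} and \ref{thB} are proved in Section 6.

\section{Preliminaries}

Throughout, $\Omega$ is a bounded $C^4$ domain containing the origin, $\psi\in C^2(\Ob)$ is positive, $\varphi\in C^3(\partial\Omega)$, and $0<\gamma\le1$. For a symmetric matrix $X$, we write $X\in\Gamma_k$ if its eigenvalue vector $\lambda$ lies in $\Gamma_k$, and we put $|X|=|\lambda|$. On $\R^d$ we set $\sigma_m=0$ for $m<0$ and for $m>d$.

\subsection{Basic properties of Hessian quotient operators}

The following facts are classical; see \cite{CNS,T95,S}.

\begin{proposition}\label{basic}
Let $0\le l<k\le n$. The matrices in $\Gamma_k$ form an open convex cone. On this cone $F$ is smooth, positive, concave and homogeneous of degree one, and $F$ tends to zero at its boundary. The matrix $F^{ij}=\partial F/\partial X_{ij}$ is positive definite. At $X=\operatorname{diag}(\lambda)$ it is diagonal, with entries $\partial F/\partial\lambda_i$.
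\end{proposition}

Concavity and homogeneity give, with summation over repeated indices,
\begin{equation}\label{conc}
F^{ij}(X)X_{ij}=F(X),\qquad F^{ij}(X)Y_{ij}\ge F(Y)>0\qquad(X,Y\in\Gamma_k).
\end{equation}

Let $u\in C^2(\Ob)$ be a $k$-admissible solution of \eqref{P}. Since $\inf\psi>0$, we have $D^2u\in\Gamma_k$ on all of $\Ob$; in particular $\Delta u>0$. With $F^{ij}$ evaluated at $D^2u$, we write
\[
L=F^{ij}\partial_i\partial_j,\qquad \T=\sum_iF^{ii},\qquad Q=F^{ij}u_{pi}u_{pj}.
\]
By \eqref{conc}, $Lu=\psi$ and $\T\ge F(I)>0$.

We use Newton's inequality \cite{HLP} in the following weak form, which is trivial if $m=1$ or $m>d$.

\begin{proposition}\label{newton}
For every $\mu\in\R^d$ and every $m\ge1$,
\[
\sigma_m(\mu)\,\sigma_{m-2}(\mu)\le\frac{m-1}{m}\,\sigma_{m-1}(\mu)^2 .
\]
\end{proposition}

\subsection{Key lemma}

\begin{lemma}\label{lemkey}
For $\lambda\in\Gamma_k$ and any two indices $i,j$,
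\begin{equation}\label{pair}
\lambda_j^2\,\frac{\partial F}{\partial\lambda_j}\le 2k|\lambda|^2\,\frac{\partial F}{\partial\lambda_i}\qquad\text{(no summation)}.
\end{equation}
Consequently, in any orthonormal coordinates,
\begin{equation}\label{key}
Q\le 2kn\,|D^2u|^2F^{nn}.
\end{equation}
\end{lemma}

\begin{proof}
We may assume $i\ne j$. Put $q_m=\sigma_m/\sigma_{m-1}$. Since $F^{k-l}=q_{l+1}\cdots q_k$, the gradient of $F$ is a positive linear combination of the gradients of these $q_m$. So it suffices to prove \eqref{pair} with $q_m$ in place of $F$, for $1\le m\le k$.

Fix $\lambda$ and let $q$ be the number $q_m(\lambda)$. Form $\mu\in\R^{n-1}$ from $\lambda$ by deleting $\lambda_i,\lambda_j$ and adjoining $-q$, and put $p_r=\sigma_{m-r}(\mu)$. As a function of the $i$-th and $j$-th variables $s$ and $t$, the polynomial $\sigma_m-q\sigma_{m-1}$ equals
\[
P(s,t)=\sigma_m(s,t,\mu)=p_0+(s+t)p_1+st\,p_2 .
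\]
At $(s,t)=(\lambda_i,\lambda_j)$ we have $P=0$ and
\[
P_s=p_1+tp_2=\sigma_{m-1}(\lambda)\frac{\partial q_m}{\partial\lambda_i},\qquad
P_t=p_1+sp_2=\sigma_{m-1}(\lambda)\frac{\partial q_m}{\partial\lambda_j}.
\]
Both are positive, by Proposition \ref{basic} applied to $q_m$. From $P=0$ and Proposition \ref{newton},
\[
P_sP_t=p_1^2-p_0p_2\ge p_1^2/m .
\]
Since $sP_s-tP_t=(s-t)p_1$, it follows that
\begin{align*}
s^2P_s^2+t^2P_t^2&=(s-t)^2p_1^2+2st\,P_sP_t\\
&\le\big[m(s-t)^2+2st\big]P_sP_t\le2m(s^2+t^2)P_sP_t .
\end{align*}
Hence $t^2P_t\le2k|\lambda|^2P_s$, which proves \eqref{pair}. For \eqref{key}, sum over $j$ and note that $F^{nn}$ is at least the smallest eigenvalue $\min_i\partial F/\partial\lambda_i$ of $(F^{ij})$.
\end{proof}

\section{$C^0$ estimate}

We include the standard argument of \cite{LTU}.

\begin{theorem}\label{thC0}
If $u\in C^2(\Ob)$ is a $k$-admissible solution of \eqref{P}, then
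\[
\gamma\sup_\Omega|u|\le\sup_{\partial\Omega}|\varphi|+C\sup_\Omega\psi ,
\]
where $C$ depends only on $n,k,l$ and $R=\operatorname{diam}\Omega$.
\end{theorem}

\begin{proof}
As $\Delta u>0$, the maximum of $u$ lies on $\partial\Omega$. There $u_\nu\ge0$, so $\gamma\max u\le\sup|\varphi|$.

Put $a=\sup\psi/F(I)$. Then $L(u-a|x|^2)=\psi-2a\T<0$, so $u-a|x|^2$ has its minimum at some $y\in\partial\Omega$. Thus $u_\nu(y)\le2aR$, and in $\Omega$
\[
\gamma u\ge\gamma u(y)-aR^2\ge\varphi(y)-2aR-aR^2.\qedhere
\]
\end{proof}

\section{Global second derivative estimate}

\begin{theorem}\label{thC2}
Assume \eqref{H}. If $u\in C^4(\Omega)\cap C^3(\Ob)$ is a $k$-admissible solution of \eqref{P}, then
\begin{equation}\label{lin}
\sup_\Omega|D^2u|\le C\Big(\sup_\Omega|Du|+|\psi|_{C^2(\Ob)}+|\varphi|_{C^3(\partial\Omega)}\Big),
\end{equation}
where $C$ depends only on $n,k,l,\Omega$ and $\theta$.
\end{theorem}

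The proof occupies this section. Problem \eqref{P} is preserved when $u,\psi,\varphi$ are divided by the same positive number. So we may assume that the bracket in \eqref{lin} equals $1$, and we must bound $|D^2u|$.

Below, $C$ and the constants in $O(\cdot)$ depend only on $n,k,l,\Omega,\theta$. They do not depend on the parameter $N\ge1$, which is fixed at the end.

\subsection{Reduction to one boundary point}

Extend $\nu=(\nu^1,\dots,\nu^n)$ and $\varphi$ to $\Ob$ with $C^3$ norms at most $C$. Define a function, a vector field and a symmetric matrix field by
\begin{gather*}
v=\nu^pu_p+\gamma u-\varphi,\qquad b=u_pD\nu^p+\gamma Du-D\varphi,\\
W=D^2u+\nu\otimes b+b\otimes\nu .
\end{gather*}
Then $|b|\le C$ and
\begin{equation}\label{Dv}
Dv=(D^2u)\nu+b .
\end{equation}
On $\partial\Omega$ we have $v=0$, hence $Dv=v_\nu\nu$, and therefore
\begin{equation}\label{eig}
W\nu=(v_\nu+b\cdot\nu)\,\nu\quad\text{on }\partial\Omega .
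\end{equation}
For $x\in\Ob$ and a unit vector $\eta$, the test function is
\[
\Phi(x,\eta)=\eta\cdot W\eta+|Du|^2+A|x|^2,
\]
where $\eta\cdot W\eta=u_{\eta\eta}+2(\nu\cdot\eta)(b\cdot\eta)$ and $A\ge1$ is chosen below.

Differentiating the equation and using concavity, we get
\[
Lu_p=\psi_p,\qquad Lu_{\eta\eta}\ge\psi_{\eta\eta},\qquad L|Du|^2=2Q+2u_p\psi_p .
\]
Suppose $w=a^p(x)u_p+a(x)$, with coefficients bounded by $C$ in $C^2(\Ob)$. By the Cauchy--Schwarz inequality and $\T\ge F(I)$,
\[
Lw=2F^{ij}a^p_iu_{pj}+a^p\psi_p+u_pLa^p+La=O\big(\T+\sqrt{\T Q}\big).
\]
Both $(\nu\cdot\eta)(b\cdot\eta)$ and $v-\gamma u$ have this form, and $Lu=\psi$. Hence
\begin{equation}\label{Lv}
|Lv|\le C\big(\T+\sqrt{\T Q}\big)\quad\text{on }\Ob,
\end{equation}
the boundary being included by continuity. Moreover, for fixed $\eta$ we have in $\Omega$
\[
L(\Phi\pm Nv)\ge2Q+2A\T-CN\big(\T+\sqrt{\T Q}\big)\ge(2A-C_1N^2)\T,
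\]
with a constant $C_1\ge1$ of the same kind as $C$. We take $A=C_1N^2$. Then neither of the functions $\Phi(\cdot,\eta)\pm Nv$ has an interior maximum.

Let $(x_0,\xi)$ maximize $\Phi$ over $\partial\Omega\times\mathbb S^{n-1}$. Since $v=0$ on $\partial\Omega$, we conclude that
\begin{equation}\label{max}
\Phi(x,\eta)+N|v(x)|\le\Phi(x_0,\xi)\quad\text{for all }x\in\Ob,\ |\eta|=1 .
\end{equation}
Let $\Lambda$ be the largest eigenvalue of $W(x_0)$. Any unit eigenvector for $\Lambda$ can serve as $\xi$. By \eqref{eig} we may therefore assume that $\xi$ is tangent to $\partial\Omega$ or that $\xi=\nu(x_0)$.

By \eqref{max}, all eigenvalues of $D^2u$ are at most $\Lambda+CA$ on $\Ob$. Their sum is positive, so
\begin{equation}\label{M}
\sup_\Omega|D^2u|\le C\max\{\Lambda,A\}.
\end{equation}
It remains to bound $\Lambda$, and we may assume $\Lambda\ge A$.

From now on we work at $x_0$ and write $\Phi=\Phi(\cdot,\xi)$. Rotate the axes so that $e_n=\nu$ and $e_1,\dots,e_{n-1}$ are principal directions. Differentiating $v=0$ along $\partial\Omega$ gives
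\begin{equation}\label{vtan}
v_i=0,\qquad v_{ij}=\kappa_i\delta_{ij}v_n\qquad(i,j<n).
\end{equation}
Both $\Phi+Nv$ and $\Phi-Nv$ attain their maximum over $\Ob$ at $x_0$, so
\begin{equation}\label{first}
\Phi_i=0\quad(i<n),\qquad\Phi_n\ge N|v_n| .
\end{equation}

\subsection{The tangential direction}

Suppose $\xi\cdot\nu=0$, and put $\kappa_\xi=\xi\cdot D_\xi\nu=\sum_{i<n}\kappa_i\xi_i^2$. From $W\xi=\Lambda\xi$ we get $(D^2u)\xi=\Lambda\xi+O(1)$. By \eqref{vtan} and the definition of $v$,
\begin{align*}
\kappa_\xi v_n=v_{\xi\xi}&=u_{\xi\xi n}+2D_\xi\nu\cdot(D^2u)\xi+\gamma u_{\xi\xi}+O(1)\\
&=u_{\xi\xi n}+(\gamma+2\kappa_\xi)\Lambda+O(1).
\end{align*}
So \eqref{H} gives $u_{\xi\xi n}\le-\theta\Lambda+C|v_n|+C$.

Since $\nu\cdot\xi$ vanishes at $x_0$, the derivative of $(\nu\cdot\xi)(b\cdot\xi)$ there is $O(1)$. By \eqref{Dv} and \eqref{vtan}, $|u_{pn}|\le|v_n|+C$ for all $p$. Hence \eqref{first} yields
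\[
N|v_n|\le\Phi_n=u_{\xi\xi n}+2u_pu_{pn}+O(A)\le-\theta\Lambda+C_2|v_n|+CA,
\]
with $C_2$ independent of $N$. If $N\ge C_2$, we obtain $\Lambda\le CA$.

\subsection{The normal direction}

Suppose $\xi=e_n$. By \eqref{eig}, $\Lambda=v_n+O(1)$. If $v_n<\Lambda/2$, then $\Lambda\le C$. So assume $v_n\ge\Lambda/2$. By \eqref{M} and $\Lambda\ge A\ge1$, we then have
\[
1+A+|D^2u|\le Cv_n .
\]
For every $i\le n$, both $v_{in}$ and $\Phi_i$ therefore equal $u_{nni}+O(v_n)$. Thus \eqref{first} gives
\begin{equation}\label{vnor}
|v_{in}|\le Cv_n\quad(i<n),\qquad v_{nn}\ge(N-C)v_n .
\end{equation}

We now use strict $(k-1)$-convexity. By compactness, there is $c_0>0$ such that $\kappa'=\kappa-c_0(1,\dots,1)$ lies in $\Gamma_{k-1}$ at every point of $\partial\Omega$. Since $\sigma_m(\kappa',R_0)=\sigma_m(\kappa')+R_0\sigma_{m-1}(\kappa')$, there is then $R_0>0$ with $(\kappa',R_0)\in\Gamma_k$ on $\partial\Omega$. Both constants depend only on $\Omega$ and $k$. Taking $Y=\operatorname{diag}(\kappa',R_0)$ in \eqref{conc}, we find
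\begin{equation}\label{curv}
\sum_{i<n}F^{ii}\kappa_i\ge c_0\T-CF^{nn}.
\end{equation}

Positivity of $(F^{ij})$ gives $|F^{in}|\le\sqrt{\T F^{nn}}$. So \eqref{vtan}, \eqref{vnor} and \eqref{curv} imply
\[
Lv\ge v_n\Big[c_0\T+(N-C)F^{nn}-C\sqrt{\T F^{nn}}\Big].
\]
On the other hand, \eqref{Lv} and \eqref{key} imply
\[
Lv\le C\T+Cv_n\sqrt{\T F^{nn}} .
\]
Combining the two and applying Young's inequality, we get
\[
v_n\Big[\frac{c_0}2\T+(N-C_3)F^{nn}\Big]\le C\T,
\]
with $C_3$ independent of $N$. If $N\ge C_3$, we obtain $\Lambda\le2v_n\le C$.

Finally, fix $N=\max\{1,C_2,C_3\}$. Then $A\le C$, and $\Lambda\le C$ in both cases. By \eqref{M}, Theorem \ref{thC2} is proved. \qed

\section{Global gradient estimate}

For $\gamma=1$ it would suffice to insert the interpolation inequality $\sup|Du|\le\varepsilon\sup|D^2u|+C_\varepsilon\sup|u|$ into \eqref{lin}. The following variant is uniform in $\gamma$.

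\begin{theorem}\label{thC1}
Under the assumptions of Theorem \ref{thC2},
\[
\sup_\Omega|Du|+\sup_\Omega|D^2u|\le C,
\]
where $C$ depends only on $n,k,l,\Omega,\theta$ and upper bounds for $|\psi|_{C^2}$ and $|\varphi|_{C^3}$.
\end{theorem}

\begin{proof}
Let $G=\max_{\Ob}|Du|=|Du(y)|$. By \eqref{lin} it suffices to bound $G$, and we may assume $G\ge1$. Then $|D^2u|\le CG$. By Theorem \ref{thC0}, $|u_\nu|=|\varphi-\gamma u|\le C$ on $\partial\Omega$.

Any two points of $\Ob$ are joined by a path in $\Ob$ of length at most $C$ times their distance. Hence $w=u-\min u$ satisfies $0\le w\le CG$. Likewise $|Du|\ge G/2$ on $\Omega\cap B_r(y)$ for some $r\ge1/C$, and this set has volume at least $1/C$. Since $w\Delta u\ge0$, Green's formula gives
\[
\frac{G^2}{C}\le\int_\Omega|Du|^2=\int_{\partial\Omega}w\,u_\nu-\int_\Omega w\,\Delta u\le CG.\qedhere
\]
\end{proof}

\section{Existence for the boundary value problems}

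What remains is the usual continuity method. We quote three facts from the theory of uniformly elliptic equations; here $\alpha\in(0,1)$.

\begin{enumerate}
\item[(E1)] \emph{The Evans--Krylov estimate up to the boundary} (\cite{LT}; see \cite{LZ} for nonsmooth operators). Let $H$ be a concave, uniformly elliptic function on all symmetric matrices, with $H(0)=0$. If $w\in C^2(\Ob)$ satisfies $H(D^2w)=\psi$ in $\Omega$ and $w_\nu=g$ on $\partial\Omega$, then
\[
|w|_{C^{2,\alpha_0}(\Ob)}\le C\big(|w|_{C^0(\Ob)}+|\psi|_{C^1(\Ob)}+|g|_{C^2(\partial\Omega)}\big).
\]
The constants $\alpha_0\in(0,1)$ and $C$ depend only on $n$, $\Omega$ and the ellipticity constants.

\item[(E2)] \emph{Schauder regularity} (the estimates of \cite[Sections 6.1 and 6.7]{GT}, applied to difference quotients). A $k$-admissible solution $u\in C^{2,\alpha}(\Ob)$ of \eqref{P} lies in $C^{3,\alpha}(\Ob)$. Its norm there is bounded in terms of $n,k,l,\alpha,\Omega$, $|u|_{C^{2,\alpha}}$, $\inf\psi$, $|\psi|_{C^2}$ and $|\varphi|_{C^3}$. If $\psi$ is smooth in $\Omega$, so is $u$.

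\item[(E3)] \emph{Linear solvability} \cite[Theorem 6.31]{GT}. If $a^{ij}\in C^\alpha(\Ob)$ is positive definite on $\Ob$ and $\gamma>0$, then $w\mapsto(a^{ij}w_{ij},\,w_\nu+\gamma w)$ is an isomorphism from $C^{2,\alpha}(\Ob)$ onto $C^\alpha(\Ob)\times C^{1,\alpha}(\partial\Omega)$.
\end{enumerate}

\begin{proposition}\label{exist}
Assume \eqref{H}. Then \eqref{P} has a $k$-admissible solution $u$ such that, for every $\alpha\in(0,1)$,
\begin{equation}\label{C3}
\gamma|u(0)|+|u-u(0)|_{C^{3,\alpha}(\Ob)}\le C .
\end{equation}
The constant depends only on $n,k,l,\alpha,\Omega,\theta$, $\inf\psi$, $|\psi|_{C^2}$ and $|\varphi|_{C^3}$.
\end{proposition}

\begin{proof}
Assume first that $\psi$ is smooth. We claim that every $k$-admissible solution $u\in C^{2,1/2}(\Ob)$ satisfies \eqref{C3}. By (E2), Theorems \ref{thC0} and \ref{thC1} apply. They bound $\gamma u(0)$ and the $C^2$ norm of $w=u-u(0)$. So $D^2w$ takes values in a set
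\[
\mathcal K=\{X\in\Gamma_k:\ |X|\le C,\ F(X)\ge\inf\psi\},
\]
which is compact by Proposition \ref{basic}. The function
\[
H(Y)=\min_{X\in\mathcal K}F^{ij}(X)Y_{ij}
\]
is concave and uniformly elliptic, and it equals $F$ on $\mathcal K$ by \eqref{conc}. As $w_\nu=\varphi-\gamma u$ is bounded in $C^2(\partial\Omega)$, (E1) bounds $w$ in $C^{2,\alpha_0}(\Ob)$. Now $w$ solves \eqref{P} with boundary datum $\varphi-\gamma u(0)$. Applying (E2) to $w$, first with exponent $\alpha_0$ and then with $\alpha$, proves the claim.

For $t\in[0,1]$, consider \eqref{P} with the data
\[
\psi_t=t\psi+(1-t)F(I),\qquad\varphi_t=t\varphi+(1-t)\Big(x\cdot\nu+\frac\gamma2|x|^2\Big).
\]
Let $E$ be the set of $t$ for which there is a $k$-admissible solution in $C^{2,1/2}(\Ob)$. The function $|x|^2/2$ shows that $0\in E$. By (E3) and the implicit function theorem, $E$ is open. The bound \eqref{C3} holds uniformly in $t$, and the Hessians stay in a fixed compact subset of $\Gamma_k$, so $E$ is closed. Hence $1\in E$.

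For general $\psi$, take smooth positive functions converging to $\psi$ in $C^2(\Ob)$. The corresponding solutions satisfy \eqref{C3} uniformly, and their Hessians lie in a fixed compact subset of $\Gamma_k$. A subsequence converges in $C^3(\Ob)$ to the required solution.
\end{proof}

\subsection{Proof of Theorem \ref{thA}}

Condition \eqref{H} holds with $\gamma=1$ and $\theta=1+2\min_{i,\partial\Omega}\kappa_i>0$. Proposition \ref{exist} gives existence and regularity.

Let $u,\tilde u\in C^2(\Ob)$ be two $k$-admissible solutions, and let $L$ be the linearized operator at $u$. By \eqref{conc},
\begin{equation}\label{cmp}
L(\tilde u-u)\ge F(D^2\tilde u)-F(D^2u)=0 .
\end{equation}
So $\tilde u-u$ attains its maximum at a boundary point, where $\tilde u-u=-(\tilde u-u)_\nu\le0$. Thus $\tilde u\le u$, and by symmetry $\tilde u=u$. \qed

\subsection{Proof of Theorem \ref{thB}}

Now \eqref{H} holds for every $\gamma\in(0,1]$ with the same $\theta=2\min_{i,\partial\Omega}\kappa_i>0$. Let $u^\gamma$ be the solution given by Proposition \ref{exist}, and put $w^\gamma=u^\gamma-u^\gamma(0)$. Then
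\[
F(D^2w^\gamma)=\psi\ \text{ in }\Omega,\qquad w^\gamma_\nu=-\gamma u^\gamma(0)-\gamma w^\gamma+\varphi\ \text{ on }\partial\Omega .
\]
By \eqref{C3}, along some sequence $\gamma\to0$ we have $-\gamma u^\gamma(0)\to c$ and $w^\gamma\to u$ in $C^3(\Ob)$, with $u\in C^{3,\alpha}(\Ob)$ for every $\alpha\in(0,1)$. The limit is $k$-admissible because $\inf\psi>0$. It solves \eqref{eq} with $u_\nu=c+\varphi$.

Let $(\tilde u,\tilde c)$ be another solution. By \eqref{cmp}, $\tilde u-u$ attains its maximum at a boundary point, where $\tilde c-c=(\tilde u-u)_\nu\ge0$. By symmetry $\tilde c=c$. Hence $(\tilde u-u)_\nu=0$ on $\partial\Omega$, and the strong maximum principle and Hopf's lemma show that $\tilde u-u$ is constant. \qed

\end{document}
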